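\documentclass[prl,aps,twocolumn]{revtex4}

\begin{document}

\title{Guaranteed Production of Molecules from a Strongly Interacting Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the fraction of a trapped two-component Fermi gas that a Feshbach sweep converts into molecules. They hold for the exact dynamics with zero-range interactions, at any atom number and interaction strength. For a slow sweep, the guaranteed yield is fixed by the contact and the cloud size at any one field where the gas is in equilibrium. It tends to $100\,\%$, at every entropy, as this field moves to the molecular side. A ramp lasting a quarter of a trap period obeys a sharp bound that needs no equilibrium at all.
\end{abstract}

\maketitle

Sweeping a magnetic field across a Feshbach resonance is the standard way to make ultracold molecules from fermionic atoms \cite{Chin10,Regal03}. Cubizolles {\it et al.} converted up to $85\,\%$ of a $^6$Li gas in this way, and accounted for the yield by an isentropic mixture of atoms and molecules \cite{Cubizolles03}. Molecular condensates soon followed \cite{BEC}, and the long lifetime of the dimers was traced to the Pauli principle \cite{Petrov04}. The yield has since been calculated from chemical equilibrium \cite{Equilibrium}, stochastic pairing in phase space \cite{Hodby05}, kinetic equations in which conversion stops at threshold \cite{Williams06}, and mean-field, perturbative or single-mode dynamics \cite{Dynamics}. These approximations are uncontrolled for a slow sweep through a broad resonance, where the gas becomes strongly interacting and eventually falls out of equilibrium.

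In this letter we bound the yield from below without approximating the many-body dynamics. The model of Ref.~\cite{Cubizolles03} needs equilibrium all along the sweep, and treats atoms and molecules as separate gases. Our first bound needs equilibrium at a single field, which may lie in the strongly interacting region. Our second bound holds for any initial state and is optimal. Both involve only measurable quantities, and neither degrades with the atom number. We then show that the guaranteed efficiency passes $85\,\%$ and $99\,\%$ under explicit conditions on the entropy and the scattering length. To our knowledge, no such bounds were known for the interacting gas. A key ingredient is the recent stability theorem of Goto \cite{Goto26}.

We consider $N$ fermions of equal mass in two spin states, with a zero-range interaction of scattering length $a=1/\kappa$. The trap is harmonic, with lowest frequency $\omega$ and geometric mean frequency $\bar\omega$. We set $\hbar=m=k_B=1$, so that the dimer binding energy is $E_b=\kappa^2$ for $a>0$. The Hamiltonian is affine in $\kappa$ \cite{Tan08,Werner12},
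\begin{equation}
\hat H(\kappa)=\hat K-\kappa\,\hat c+\hat V .
\end{equation}
Here $\hat K$ is the free-space Hamiltonian at resonance, $\hat V$ is the trap potential, and $C=4\pi c$ is Tan's contact. Symbols without hats are mean values. Let $E=\langle\hat H\rangle$, $I=\langle\sum_i r_i^2\rangle$ and $D={\rm Re}\,\langle\sum_i{\bf r}_i\cdot{\bf p}_i\rangle$. For any state and any $\kappa(t)$, the sweep theorem \cite{Tan08} and the dynamic virial theorem \cite{Peng22} read
\begin{equation}
\dot E=-\dot\kappa\,c,\qquad \dot I=2D,\qquad \dot D=2E-4V+\kappa c .
\label{motion}
\end{equation}
Theorem 1.1 of Ref.~\cite{Goto26} states that $\hat K\geq0$ and that, for $n_\uparrow+n_\downarrow$ atoms and $\kappa>0$,
\begin{equation}
\hat K-\kappa\hat c\;\geq\;-\frac{2n_\uparrow n_\downarrow}{n_\uparrow+n_\downarrow}\,\kappa^2\;\geq\;-\frac{n_\uparrow+n_\downarrow}{2}\,\kappa^2 .
\label{stability}
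\end{equation}
These are the only many-body properties of the zero-range model that we need.

In Ref.~\cite{Cubizolles03}, the converted atoms are those no longer detected as free atoms. Accordingly, let $\hat N_b$ count the atoms that have an atom of opposite spin within a distance $b$, and define the efficiency as $\eta=N_b/N$. Our bounds contain $b$ only through
\begin{equation}
g=\left[1+\frac{4}{\sinh^2(b/\sqrt2\,a)}\right]^{-1}.
\end{equation}
One has $g\simeq0.987$ for $b=5a$, and $1-g\simeq10^{-5}$ for $b=10a$. At the end of a sweep toward $a=0^+$, one can therefore have $g\simeq1$ with $b$ far below the initial spacing of the atoms.

Our first result concerns slow sweeps. Suppose that the gas is in thermal equilibrium at $t=0$, with scattering length $a_0=1/\kappa_0$ of either sign, contact $C_0=4\pi c_0$ and trap energy $V_0$. It is isolated afterwards, and $\kappa(t)$ is nondecreasing. Let $t_1$ be the time at which $\kappa$ reaches $\kappa_1=\kappa_0+4V_0/c_0$, which we shall see is positive. Then for all $t\geq t_1$,
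\begin{equation}
\eta\;\geq\;g\left[1-e^{\delta}(1-\eta_0)\right],
\label{slow}
\end{equation}
where
\begin{eqnarray}
\eta_0&=&\frac{C_0^2}{4\pi N\,(16\pi V_0+C_0/a_0)},
\label{eta0}\\
\delta&=&\frac1\omega\left(\left|\frac{\dot a}{a}\right|_{t_1}+\int_{t_1}^{t}\left|\frac{\ddot a}{a}\right|dt'\right).
\label{delta}
\end{eqnarray}
The speed of the sweep before $t_1$ is arbitrary. If $\kappa$ grows linearly in time and crosses zero a time $\tau$ before $t_1$, then $\delta\leq3/\omega\tau$. This is below $0.05$ for $\omega/2\pi=1\,$kHz and $\tau=10\,$ms, whatever $N$.

Our second result concerns an arbitrary initial state, with mean values $K_0$ and $C_0$, in an isotropic trap. Let the scattering length jump to $a_*=c_0/2K_0$ and then follow
\begin{equation}
a(t)=a_*\cos\omega t,\qquad 0\leq t<\pi/2\omega .
\label{cosine}
\end{equation}
At every time during this ramp,
\begin{equation}
\eta\;\geq\;g\,\eta_*,\qquad \eta_*=\frac{C_0^2}{32\pi^2NK_0}.
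\label{fast}
\end{equation}
For an equilibrium state, $\eta_*$ is given by Eq.~(\ref{eta0}) with $16\pi$ replaced by $8\pi$.

The derivation starts by relating energy to pairing. We show that for $\kappa>0$
\begin{equation}
\hat N_b\;\geq\;-2g\,a^2\,(\hat K-\kappa\hat c).
\label{count}
\end{equation}
Let $d_i$ be the distance from atom $i$ to the nearest atom of opposite spin. With $\gamma=\kappa/\sqrt2$, define an angle $\theta(d)$ by
\begin{equation}
\tan\frac{\theta}{2}=\frac{\sinh\gamma d}{\sinh\gamma b}\quad(d\leq b),
\end{equation}
and $\theta=\pi/2$ for $d\geq b$. For each subset $F$ of the atoms, set
\[
J_F=\prod_{i\in F}\sin\theta(d_i)\prod_{i\notin F}\cos\theta(d_i).
\]
Then $\sum_FJ_F^2=1$. Each $d_i$ depends locally on the positions of two atoms, so its gradient in configuration space has squared length 2. Hence $\sum_F|\nabla J_F|^2=2\sum_i\theta'(d_i)^2$. The interaction is local, and the standard localization identity \cite{Cycon87} gives, as quadratic forms,
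\begin{equation}
\hat K-\kappa\hat c=\sum_FJ_F(\hat K-\kappa\hat c)J_F-\sum_i\theta'(d_i)^2 .
\end{equation}

In the state $J_F\Psi$ the atoms of $F$ do not interact, because $J_F$ vanishes whenever one of them meets an atom of opposite spin. They contribute only a nonnegative kinetic energy. At fixed positions of these atoms, $J_F\Psi$ is a properly antisymmetric state of the other $N-|F|$ atoms, to which Eq.~(\ref{stability}) applies. Since $\sum_F(N-|F|)J_F^2=\sum_i\cos^2\theta(d_i)$, we obtain
\begin{equation}
\hat K-\kappa\hat c\;\geq\;-\sum_i\left[\gamma^2\cos^2\theta(d_i)+\theta'(d_i)^2\right].
\end{equation}
The bracket vanishes for $d_i>b$. For $d_i<b$, writing $z=\tan(\theta/2)$,
\[
\theta'^2=4\gamma^2\,\frac{z^2+\sinh^{-2}\gamma b}{(1+z^2)^2}\leq\gamma^2\left(\sin^2\theta+\frac{4}{\sinh^2\gamma b}\right).
\]
The bracket is thus at most $\gamma^2/g$, which proves Eq.~(\ref{count}).

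We next follow the energy from $t=0$ to $t_1$. A thermal state is passive, meaning that no unitary evolution can lower the mean value of its own Hamiltonian \cite{Passivity}. Therefore, at all times,
\begin{equation}
\langle\hat H(\kappa_0)\rangle=E+(\kappa-\kappa_0)\,c\;\geq\;E_0 ,
\end{equation}
where $E_0$ is the initial energy. Together with Eq.~(\ref{motion}), this gives
\[
\frac{d}{dt}\,\frac{E-E_0}{\kappa-\kappa_0}=-\dot\kappa\,\frac{E+(\kappa-\kappa_0)c-E_0}{(\kappa-\kappa_0)^2}\leq0 .
\]
The ratio on the left starts from $-c_0$. Any monotonic sweep thus lowers the energy at least as much as the sudden jump studied in Ref.~\cite{Tan08}:
\begin{equation}
E\;\leq\;K_0+V_0-\kappa c_0 .
\end{equation}
The resulting lower bound on $-E/\kappa^2$ is largest at $\kappa=2(K_0+V_0)/c_0>0$. The equilibrium condition $\dot D=0$ reads $2K_0=2V_0+\kappa_0c_0$, so this optimum is $\kappa_1$, and
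\begin{equation}
-\frac{2E(t_1)}{N\kappa_1^2}\;\geq\;\frac{c_0^2}{2N(K_0+V_0)}=\eta_0 .
\label{att1}
\end{equation}

It remains to show that the molecules survive while $E_b$ grows without limit. In Ref.~\cite{Cubizolles03} this is governed by a two-body adiabaticity parameter. For the many-body problem we use a frame that contracts along with $a$, in the spirit of the scaling transformations of Refs.~\cite{Castin04,Maki21}. Multiplying the wave function by $\exp(-i\beta\sum_ir_i^2/2)$ leaves $c$, $V$ and $N_b$ unchanged. It replaces $E$ and $D$ by
\begin{equation}
E_\beta=E-\beta D+\beta^2I/2,\qquad D_\beta=D-\beta I .
\end{equation}
Put $X_\beta=E_\beta+N\kappa^2/2$. By Eq.~(\ref{stability}), $X_\beta\geq V\geq\omega^2I/2$ for every $\beta$. Applying this to $X_{\beta\pm\omega}=X_\beta\mp\omega D_\beta+\omega^2I/2$ yields
\begin{equation}
\omega\,|D_\beta|\leq X_\beta .
\label{Dbound}
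\end{equation}

Now choose $\beta=\dot a/a$ and consider
\[
y=a^2X_\beta=a^2E-a\dot aD+\dot a^2I/2+N/2 .
\]
By Eq.~(\ref{motion}), the first three terms have the derivatives
\begin{eqnarray*}
&&2a\dot aE+\dot a\,c,\\
&&-(\dot a^2+a\ddot a)D-a\dot a(2E-4V)-\dot a\,c,\\
&&\dot a\ddot aI+\dot a^2D .
\end{eqnarray*}
The unknown contact cancels in the sum, leaving
\begin{equation}
\dot y=4a\dot aV-a\ddot aD_\beta .
\label{ydot}
\end{equation}
For $\dot a\leq0$ the first term is nonpositive, and Eq.~(\ref{Dbound}) gives $\dot y\leq|\ddot a/a|\,y/\omega$. Since $\partial X_\beta/\partial\beta=-D_\beta$, Eq.~(\ref{Dbound}) also gives $X_\beta\leq e^{|\beta|/\omega}X_{\beta=0}$, which we use at $t_1$. With Eq.~(\ref{att1}) we find
\begin{equation}
y(t)\leq e^\delta(1-\eta_0)N/2 .
\end{equation}
Finally, Eq.~(\ref{count}) applied to the state with the added phase gives
\begin{equation}
N_b\geq g\,(N-2y+2a^2V).
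\label{last}
\end{equation}
As $V\geq0$, this proves Eq.~(\ref{slow}).

For the ramp (\ref{cosine}) one has $\ddot a=-\omega^2a$ and $V=\omega^2I/2$. Equation (\ref{ydot}) becomes
\[
\dot y=2a\dot aV+a^2\omega^2D=\frac{d}{dt}(a^2V),
\]
so that $y-a^2V$ is exactly conserved. Just after the jump, $\dot a=0$ and $K_0-c_0/a_*=-K_0$. Hence $y-a^2V=N/2-a_*^2K_0=(1-\eta_*)N/2$, and Eq.~(\ref{last}) proves Eq.~(\ref{fast}).

The cloud stays trapped during this ramp. Define $Y=(1-\eta_*)N/2a_*^2$. Since $X_{\beta'}\geq V$ for all $\beta'$, minimizing over $\beta'$ gives $D_\beta^2\leq2I(X_\beta-V)=2IYa_*^2/a^2$. Integrating $d(\sqrt I/a)/dt=D_\beta/(a\sqrt I)$ then yields
\[
\sqrt{I(t)}\leq\sqrt{I(0)}\,\cos\omega t+\sqrt{2Y}\,\frac{\sin\omega t}{\omega},
\]
so that $V(t)\leq V(0)+Y$.

The conservation law has a simple meaning. Consider the transformation of Ref.~\cite{Castin04} with coordinates ${\bf r}/\cos\omega t$ and time $\tan(\omega t)/\omega$, known from quarter-period focusing \cite{Murthy14}. It turns the ramp (\ref{cosine}) into an infinitely long free flight at the fixed scattering length $a_*$. This also shows that the bound is sharp. Take $n$ dimers and $N-2n$ free atoms, all in very broad and well separated wave packets. In this limit $c_0=2n/a_0$ and $K_0=n/a_0^2$, so that $a_*=a_0$ and $\eta_*=2n/N$. The free flight leaves the composition unchanged, and the bound is attained for $b\gg a$. No better bound for this ramp can depend only on $N$, $C_0$ and $K_0$.

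Let us now evaluate the guaranteed efficiency along an isentropic sweep. At fixed entropy, the equilibrium energy is a minimum of affine functions of $\kappa$. It is therefore concave, and $c'=dc/d\kappa\geq0$. From $\eta_0=c^2/[2N(E+\kappa c)]$ and $2E+\kappa c=4V$, we get
\begin{equation}
\frac{d\eta_0}{d\kappa}=\frac{2Vc\,c'}{N(E+\kappa c)^2}\geq0 .
\end{equation}
The longer the gas stays in equilibrium, the better the guarantee. For $a_0>0$, the optimization leading to Eq.~(\ref{att1}) includes the value $\kappa=\kappa_0$, so that
\begin{equation}
1-\eta_0\;\leq\;x\equiv\frac{E_0+NE_b/2}{NE_b/2},
\label{x}
\end{equation}
with $E_b=1/a_0^2$. A thermal state has the lowest energy among all states with at least its entropy. We can thus bound $x$ by a trial state, without knowing the equation of state.

Take a balanced gas with entropy $s$ per atom, and define $k_F^2/2=E_F=\bar\omega(3N)^{1/3}$. Divide space into cubes of side $L+\ell$, keep the $M$ cubes of lowest trap potential, and place one molecule in each of $N/2$ of them. Its center of mass is in the ground state of a concentric cube of side $L$. Its relative wave function is $\sinh[q(\ell-r)]/r$ for $r<\ell$, and zero beyond. For any $u>0$, the choice $q=\kappa_0\tanh u$ and $\ell=u/q$ satisfies the zero-range boundary condition. Different molecules never overlap, and each has the energy
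\[
-E_b+\frac{E_b}{\cosh^2u}+\frac{3\pi^2}{4L^2}
\]
in addition to its trap energy.

The equal mixture of all these orthogonal configurations has entropy at least $(N/2)\ln(2M/N)$, so $M=e^{2s}N/2$ is sufficient. In the large-$N$ limit at fixed $k_Fa_0$ and $s$, the cubes fill an ellipsoid. The mean trap energy per molecule is then $A(L+\ell)^2$, with
\[
A=\frac35\,\bar\omega^2\left(\frac{3M}{4\pi}\right)^{2/3}=\frac{3k_F^4\,e^{4s/3}}{80\,\pi^{2/3}} .
\]
Choosing $L^4=3\pi^2/4A$ and writing $\epsilon=k_Fa_0\,e^{s/3}$, we obtain
\begin{eqnarray}
1-\eta_0&\leq&0.36\,\epsilon^2\left[1+(1+0.221\,\epsilon\,u\coth u)^2\right]\nonumber\\
&&+\,1/\cosh^2u .
\label{entropy}
\end{eqnarray}
This gives $\eta_0>85\,\%$ for $\epsilon\leq0.38$ (take $u=3$), and $\eta_0>99\,\%$ for $\epsilon\leq0.1$ (take $u=4.5$). With $u=2\ln(1/\epsilon)$, the right-hand side behaves as $0.72\,\epsilon^2$ for small $\epsilon$. The guaranteed efficiency therefore tends to one at every entropy.

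Published equations of state give better numbers than this trial state, although the following values are estimates. A molecular condensate with dimer scattering length $0.6\,a_0$ \cite{Petrov04} has, in the Thomas-Fermi approximation, $x\simeq0.21\,(k_Fa_0)^{12/5}$. Three fifths of this is trap energy, which does not enter the bound for the cosine ramp. At $k_Fa_0=1/2$ one finds $\eta_0\gtrsim96\,\%$ and $\eta_*\gtrsim98\,\%$. At resonance and low temperature, $C_0\simeq3Nk_F$ \cite{Hoinka13} and $V_0\simeq0.23\,NE_F$ \cite{Ku12}, so that $\eta_0\simeq12\,\%$ and $\eta_*\simeq25\,\%$. These fractions are converted even if the gas never thermalizes after leaving the resonance.

The results have three limitations. First, the bounds describe the worst case, in which all the thermal energy is spent on breaking molecules. A guarantee close to one requires equilibrium on the molecular side, and even then the actual yield may be much closer to one. Second, inelastic relaxation lies outside the zero-range model, so we obtain nothing new on the lifetime. The bounds hold at each instant, and the sweep can be stopped while $a$ is still large compared with the range of the potential. Third, $N_b$ counts atoms with a close partner. Reading it as twice the number of dimers relies, as in the experiments, on the absence of larger bound clusters. This absence is known for three equal-mass fermions \cite{Kartavtsev07}, and Eq.~(\ref{stability}) excludes any cluster bound more tightly per atom than the dimer. The inequalities themselves do not depend on this reading.

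To summarize, the contact and the cloud size of a Fermi gas set a lower limit on the yield of a Feshbach sweep, for any atom number and across the strongly interacting region. This limit approaches $100\,\%$ at every entropy. Both quantities are routinely measured, so the bounds can be tested directly. An open question is whether complete conversion can be guaranteed for a large cloud that is in equilibrium only on the atomic side of the resonance.

\begin{thebibliography}{99}

\bibitem{Chin10} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. {\bf 82}, 1225 (2010).

\bibitem{Regal03} C. A. Regal, C. Ticknor, J. L. Bohn, and D. S. Jin, Nature {\bf 424}, 47 (2003).

\bibitem{Cubizolles03} J. Cubizolles, T. Bourdel, S. J. J. M. F. Kokkelmans, G. V. Shlyapnikov, and C. Salomon, Phys. Rev. Lett. {\bf 91}, 240401 (2003).

\bibitem{BEC} M. Greiner, C. A. Regal, and D. S. Jin, Nature {\bf 426}, 537 (2003); S. Jochim {\it et al.}, Science {\bf 302}, 2101 (2003); M. W. Zwierlein {\it et al.}, Phys. Rev. Lett. {\bf 91}, 250401 (2003).

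\bibitem{Petrov04} D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 93}, 090404 (2004).

\bibitem{Equilibrium} S. J. J. M. F. Kokkelmans, G. V. Shlyapnikov, and C. Salomon, Phys. Rev. A {\bf 69}, 031602(R) (2004); C. Chin and R. Grimm, Phys. Rev. A {\bf 69}, 033612 (2004).

\bibitem{Hodby05} E. Hodby {\it et al.}, Phys. Rev. Lett. {\bf 94}, 120402 (2005).

\bibitem{Williams06} J. E. Williams, N. Nygaard, and C. W. Clark, New J. Phys. {\bf 8}, 150 (2006); S. Watabe {\it et al.}, arXiv:cond-mat/0610079.

\bibitem{Dynamics} E. Altman and A. Vishwanath, Phys. Rev. Lett. {\bf 95}, 110404 (2005); B. E. Dobrescu and V. L. Pokrovsky, Phys. Lett. A {\bf 350}, 154 (2006); C. Sun and N. A. Sinitsyn, Phys. Rev. A {\bf 94}, 033808 (2016).

\bibitem{Goto26} Y. Goto, {\it Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150.

\bibitem{Tan08} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2971 (2008); {\bf 323}, 2987 (2008).

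\bibitem{Werner12} F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 013626 (2012).

\bibitem{Peng22} S.-G. Peng, {\it Dynamic virial theorem at nonequilibrium and applications}, arXiv:2205.11731, Eq.~(1).

\bibitem{Cycon87} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, Berlin, 1987), Sec.~3.1.

\bibitem{Passivity} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. {\bf 58}, 273 (1978); A. Lenard, J. Stat. Phys. {\bf 19}, 575 (1978).

\bibitem{Castin04} Y. Castin, C. R. Physique {\bf 5}, 407 (2004).

\bibitem{Maki21} J. Maki, S. Zhang, and F. Zhou, arXiv:2103.00720.

\bibitem{Murthy14} P. A. Murthy {\it et al.}, Phys. Rev. A {\bf 90}, 043611 (2014).

\bibitem{Hoinka13} S. Hoinka {\it et al.}, Phys. Rev. Lett. {\bf 110}, 055305 (2013).

\bibitem{Ku12} This is $V_0=(3/8)\sqrt\xi\,NE_F$, with $\xi=0.376$ from M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science {\bf 335}, 563 (2012).

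\bibitem{Kartavtsev07} O. I. Kartavtsev and A. V. Malykh, J. Phys. B {\bf 40}, 1429 (2007).

\end{thebibliography}

\end{document}
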